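\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[The halving problem for volume and surface area]
{The halving problem for volume and surface area: Zindler bodies in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge3$ we construct strictly convex bodies without a center of symmetry for which a hyperplane halves the volume if and only if it halves the surface area. Planar examples go back to Zindler (1921).
\end{abstract}

\maketitle

\section{Introduction}
We work in $\mathbb{R}^n$ and write its points as $x=(x',x_n)$. A \emph{convex body} is a compact convex set with interior points. A hyperplane \emph{halves the volume} of a convex body $K$ if it cuts $K$ into parts of equal volume. It \emph{halves the surface area} if it cuts $\partial K$ into parts of equal $(n-1)$-dimensional measure. Each direction is normal to exactly one hyperplane of either kind. Call $K$ a \emph{Zindler body} if the two families of hyperplanes coincide.

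Centrally symmetric bodies are Zindler bodies. In the plane there are others: Zindler \cite{Zindler} found asymmetric convex curves whose chords halving the perimeter all have the same length and also halve the area. Auerbach \cite{Auerbach} identified these curves with the solutions of Ulam's planar floating body problem for density $\frac12$; see also \cite{FP}. This leaves the following question. \emph{If $n\geq 3$, must a Zindler body in $\mathbb{R}^n$ be centrally symmetric?} We have not traced a first formulation of this question in print, and we know of no answer in any dimension $n\ge3$.

A body whose volume-halving hyperplanes have a common point is centrally symmetric, by the injectivity of the hemispherical transform on odd functions; see \cite{Groemer}. Two other features of Zindler curves have been carried over to higher dimensions. Martinez-Maure and Rochera \cite{MR} extended the construction by chords of constant length to hypersurfaces of $\mathbb{R}^4$. Ryabogin \cite{Ryabogin}, building on the work of Nazarov, Ryabogin and Zvavitch \cite{NRZ}, constructed asymmetric bodies of density $\frac12$ that float in every position in $\mathbb{R}^n$, $n\ge 3$. In these dimensions floating is a condition on the moments of inertia of the halving sections, and the surface area does not enter it. We answer the question in the negative:

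\begin{theorem}\label{thm1}
For every $n\ge3$ there are strictly convex Zindler bodies in $\mathbb{R}^n$ that are not centrally symmetric. They exist arbitrarily close to the unit ball in the Hausdorff metric.
\end{theorem}

For $0<b<1$, consider the prolate spheroid
\[K_b=\{x\in\mathbb{R}^n:\ |x'|^2/b^2+x_n^2\le1\}.\]
Theorem \ref{thm1} follows, on letting $b\to1$ and $\delta\to0$, from a more precise statement.

\begin{theorem}\label{thm2}
Let $n\ge3$, $1-\frac1n\le b<1$ and $\delta>0$. There is a strictly convex body of revolution $K$ such that
\begin{enumerate}
\item $K$ is a Zindler body;
\item $K$ has no center of symmetry;
\item $K$ coincides with $K_b$ outside the balls of radius $\delta$ about the poles $(0,\pm1)$.
\end{enumerate}
\end{theorem}

The description of the halving hyperplanes by one function of their slope, the use of that slope as a parameter on the meridian, and the resulting integral equation for the volume are taken from \cite{NRZ,Ryabogin}. The equation for the surface area behaves differently, because its dependence on the tangent planes degenerates at the ball. We therefore expand about a spheroid and confine the perturbation to two shrinking polar caps. After inversion of an Abel transform, the limiting system is a first order differential equation with an explicit asymmetric solution. A fixed point argument turns it into an exact solution. Our bodies have two conical points and four circular edges (spherical ridges if $n>3$), and we do not decide whether there are examples of class $C^1$; see Remark \ref{rem}.

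\section{Preliminaries}
Fix $n$ and $b$ as in Theorem \ref{thm2}, and put
\[\nu=\frac{n-2}{2},\qquad m=\Big\lceil \frac n2\Big\rceil\ge2,\qquad \alpha_0=\nu-m+1.\]
Thus $\alpha_0=0$ for even $n$ and $\alpha_0=-\frac12$ for odd $n$. For a variable $y>0$ we always write $s=\sqrt y$ and $D=d/ds$.

\subsection{Constants}
Let $C$ be the arc $r^2/b^2+z^2=1$, $r,z\ge0$, with arc length $d\ell$. Define
\[a_S=2\int_Cr^{n-3}d\ell,\qquad a_V=\int_Cr^{n-2}|dz|,\qquad \kappa=\frac{\nu a_S}{a_V}-(n-1).\]
The number $\nu a_S/a_V$ is the ratio of the boundary measure to the volume of the $(n-1)$-dimensional ellipsoid $K_b\cap\{x_1=0\}$. The support function of this ellipsoid is non-constant and lies between $b$ and $1$. Its integral over the boundary is $n-1$ times the volume. Hence $n-1<\nu a_S/a_V<(n-1)/b\le n$, that is,
\begin{equation}\label{kappa}
0<\kappa<1.
\end{equation}
Choose $c\in(0,1)$ such that
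\begin{equation}\label{c}
\int_0^1s^{n-2}\min\{s-c,1-s\}\,ds=0.
\end{equation}
This is possible because the integral is positive for $c=0$ and negative for $c=1$. Set $\beta=(1+c)^2/4$, and fix $\varepsilon$ with
\begin{equation}\label{eps}
0<\varepsilon<\min\{\kappa c,\ \tfrac12\kappa(1-c),\ b^{-2}-1\}.
\end{equation}

\subsection{Function spaces}
On $(0,2)$ we use the weights
\begin{align*}
\varrho(t)&=1,&\omega(t)&=t^{-1/2}&&(n\text{ even}),\\
\varrho(t)&=t^{-1/4},&\omega(t)&=t^{-1}+(\beta-t)_+^{-1/2}+(1-t)_+^{-1/2}&&(n\text{ odd}),
\end{align*}
where $x_+^{\alpha}=0$ for $x\le0$. For $0<t<y<2$ they satisfy
\begin{equation}\label{weights}
\int_t^2\omega\lesssim\varrho(t)\lesssim t^{-1/2},\qquad \varrho(t)\,t^{-1/2}\lesssim\omega(t),\qquad \frac1{y-t}\int_t^y\omega\le2\omega(t).
\end{equation}

Let $\Y$ be the space of functions on $(0,2)$ that are Lipschitz in $s$ on each of the intervals $(0,\beta)$, $(\beta,1)$, $(1,2)$. Its norm is $\|f\|_\Y=\|f\|_\infty+\|Df\|_\infty$, the derivative being taken on each interval. Let $\G$ be the space of functions $g\in C^{m-1}(0,\frac32)$ for which $g^{(m-1)}$ is locally absolutely continuous and
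\[\|g\|_\G=\sum_{j\le m-2}\|g^{(j)}\|_\infty+\|g^{(m-1)}/\varrho\|_\infty+\|g^{(m)}/\omega\|_\infty<\infty.\]
Denote by $\Y_0$ and $\G_0$ the subspaces of functions vanishing to the right of $1$. We extend such functions by zero to $(0,\infty)$.

By (\ref{weights}), $\G_0$ embeds boundedly in $\Y_0$. By (\ref{weights}) and the chain rule,
\begin{equation}\label{chain}
\|\Gamma(g_1,\dots,g_N)\|_\G\lesssim\|\Gamma\|_{C^m}
\end{equation}
when the $g_i$ range over a bounded subset of $\G$. By the Arzel\`a--Ascoli theorem, closed balls of $\Y_0$ and of $\G_0$ are compact in the uniform norm.

Put $\Lambda(g)=\int_0^1g(\theta^2)d\theta$ and $\G_*=\{g\in\G_0:\Lambda(g)=0\}$. To $g\in\G_*$ we associate
\begin{equation}\label{H}
H(t)=\int_0^1g(t\theta^2)\,d\theta,\qquad\text{so that}\quad H+2tH'=g.
\end{equation}
Since $\Lambda(g)=0$, the function $H$ vanishes for $t\ge1$. Since $\int_0^1\theta^{2m}\omega(t\theta^2)d\theta\lesssim\omega(t)$, we have $H\in\G_0$ and $\|H\|_\G\lesssim\|g\|_\G$.

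\subsection{Abel transforms}
For $f\in\Y$ define
\[\A f(t)=\int_t^2(y-t)^{\nu-1}f(y)\,dy.\]

\begin{lemma}\label{abel}
The operator $\A$ is injective. Every $g\in\G_0$ equals $\A f$ for some $f\in\Y_0$, and $\|f\|_\Y\lesssim\|g\|_\G$.
\end{lemma}
\begin{proof}
The operators $J^\alpha f(t)=\Gamma(\alpha)^{-1}\int_t^2(y-t)^{\alpha-1}f(y)dy$ form a semigroup, and $\A=\Gamma(\nu)J^\nu$. This gives the injectivity. For $g\in\G_0$ we have $g=(-1)^mJ^mg^{(m)}$, so we take
\[f=(-1)^m\Gamma(\nu)^{-1}J^{m-\nu}g^{(m)}.\]
If $n$ is even, then $m-\nu=1$ and $|f'|\lesssim\|g\|_\G\,\omega$. If $n$ is odd, then $m-\nu=\frac32$ and $|f'|\lesssim\|g\|_\G\,J^{1/2}\omega$. We have
\[\int_t^\infty\frac{dy}{y\sqrt{y-t}}=\frac{\pi}{\sqrt t},\qquad\int_t^{y_0}\frac{dy}{\sqrt{(y-t)(y_0-y)}}=\pi.\]
So in both cases $|f'(t)|\lesssim\|g\|_\G\,t^{-1/2}$. As $f$ vanishes for $t\ge1$, the claim follows.
\end{proof}

We also need Abel transforms with variable kernels. For $u\in\G_0$ write
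\[\langle u\rangle(t,y)=\int_0^1u(t+\theta(y-t))\,d\theta.\]
A \emph{kernel of size $\tau$} is a function $G(t,y)=\Gamma(v_1,\dots,v_N)$ on $0<t\le y<2$, where
\begin{itemize}
\item each $v_i$ has one of the forms $f(y)$, $u(t)$, $\langle u\rangle(t,y)$, with $f\in\Y$ or $u\in\G_0$ of norm at most $M$;
\item $\Gamma$ is smooth and $\|\Gamma\|_{C^m([-M,M]^N)}\le\tau$.
\end{itemize}
Implied constants may depend on $M$ and $N$.

\begin{lemma}\label{kernel}
Let $G$ be a kernel of size $\tau$. Then $y\mapsto G(y,y)$ has norm $\lesssim\tau$ in $\Y$, and
\[R(t)=\int_t^2(y-t)^{\nu-1}\big(G(t,y)-G(y,y)\big)dy,\qquad T(t)=\int_t^2(y-t)^{\nu}\,\frac{G(t,y)}{\sqrt y}\,dy\]
have norms $\lesssim\tau$ in $\G$.
\end{lemma}
\begin{proof}
We may take $\tau=1$. The first claim follows from $\G_0\subset\Y_0$. By (\ref{weights}), the partial derivatives of $\langle u\rangle$ of order at most $m-2$ are bounded, those of order $m-1$ are $\lesssim\varrho(t)$, and those of order $m$ are $\lesssim\omega(t)$. Also $|f'(y)|\lesssim t^{-1/2}$ for $f\in\Y$. Hence, away from $y=\beta,1$, the chain rule gives
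\begin{equation}\label{Gbounds}
|G|\lesssim1,\quad|\nabla G|\lesssim t^{-1/2},\quad|\partial_t^jG|\lesssim\varrho(t),\quad|\nabla\partial_t^jG|\lesssim\omega(t)\quad(j\le m-1).
\end{equation}

Suppose that $Q(t,y)$ is extended by zero to $y>2$, and that it is locally absolutely continuous on the lines $y-t=\text{const}$, apart from jumps $[Q]$ at $y=\beta,1,2$. For $\alpha\ge\alpha_0$, the substitution $y=t+v$ and Fubini's theorem yield
\begin{equation}\label{shift}
\frac d{dt}\int_t^2(y-t)^\alpha Q\,dy=\int_t^2(y-t)^\alpha(\partial_t+\partial_y)Q\,dy+\sum_{y=\beta,1,2}(y-t)_+^\alpha[Q](t,y).
\end{equation}
The bounds below provide the integrability needed here. If $|Q|\lesssim\varrho(t)$ near $y=\beta,1,2$, the last sum is $\lesssim\omega(t)$ on $(0,\frac32)$.

The $t$-derivatives of order $j\le m-1$ of the integrands of $R$ and $T$ are $O((y-t)^{\nu-j})$, locally uniformly in $t>0$. Since $\nu-(m-2)>0$, we may differentiate $m-1$ times under the integral sign without boundary terms.

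It follows that $R^{(m-1)}$ is a linear combination of integrals $\int_t^2(y-t)^\alpha Q\,dy$ with $\alpha\ge\alpha_0$. Here $Q$ is either $\partial_t^jG$ with $1\le j\le m-1$, or
\[\frac{G(y,y)-G(t,y)}{y-t}=\int_0^1(\partial_tG)(t+\theta(y-t),y)\,d\theta.\]
By (\ref{Gbounds}) and (\ref{weights}), $|Q|\lesssim\varrho(t)$ and $|(\partial_t+\partial_y)Q|\lesssim\omega(t)$. So (\ref{shift}) gives $|R^{(m)}|\lesssim\omega$.

Likewise, $T^{(m-1)}$ is a linear combination of the integrals
\[\int_t^2(y-t)^{\alpha_0+j}\,y^{-1/2}\,\partial_t^jG\,dy,\qquad0\le j\le m-1.\]
Apply (\ref{shift}) to each of them. For $j=0$ the integral on its right side is at most a constant times
\[\int_t^2(y-t)^{\alpha_0}\big(y^{-3/2}+y^{-1/2}t^{-1/2}\big)dy\lesssim t^{\alpha_0-1/2}\le\omega(t).\]
For $j\ge1$ it is at most a constant times
\[\int_t^2(y-t)^{1/2}\big(y^{-3/2}\varrho(t)+y^{-1/2}\omega(t)\big)dy\lesssim\varrho(t)\log\frac4t+\omega(t)\lesssim\omega(t).\]
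Thus $|T^{(m)}|\lesssim\omega$. Finally, the derivatives of $R$ and $T$ of order less than $m$ are $\lesssim 1$ at $t=\frac54$. The remaining bounds follow by integration and (\ref{weights}).
\end{proof}

\section{The halving equations}
For $a\in\mathbb{R}$ define $\varphi_a\in\Y_0$ by
\[\varphi_a(y)=\varepsilon\min\{s-c,1-s\}+a(1-s)\qquad(0<y<1).\]
Let $w_a=D\varphi_a$. This function equals $\varepsilon-a$ on $(0,\beta)$ and $-\varepsilon-a$ on $(\beta,1)$. Integration by parts gives
\begin{equation}\label{parts}
\nu\A\varphi_a(t)=-\int_t^2(y-t)^\nu\frac{w_a(y)}{2\sqrt y}\,dy,
\end{equation}
so $\A\varphi_a\in\G_0$ by Lemma \ref{kernel}. By Fubini's theorem and (\ref{c}), with $B$ the Beta function,
\begin{equation}\label{moment}
\Lambda(\A\varphi_a)=B(\tfrac12,\nu)\int_0^1s^{n-2}\varphi_a(s^2)\,ds=\frac{B(\frac12,\nu)}{n(n-1)}\,a.
\end{equation}

Our unknown is a triple $X=(p,a,g)\in\Y_0\times\mathbb{R}\times\G_*$. We seek it near $X_0=(p_0,0,g_0)$, where
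\begin{equation}\label{X0}
g_0=-\frac{\nu}{a_V}\A\varphi_0,\qquad p_0=-s+\frac{\kappa\varphi_0}{w_0}=\begin{cases}-s+\kappa(s-c),&0<y<\beta,\\-s+\kappa(s-1),&\beta<y<1.\end{cases}
\end{equation}
Let $\mathcal{B}_\eta$ be the closed ball of radius $\eta$ about $X_0$ in the maximum of the three norms.

Given $X$ and a small $\lambda>0$, we build a body and a family of hyperplanes. Let $H$ be as in (\ref{H}) and put $Z(y)=(1+\lambda^2y/b^2)^{-1/2}$. Define
\begin{align*}
z_\pm(y)&=\begin{cases}Z(1)-\lambda^2\int_s^1p(\theta^2)\,d\theta\pm\lambda^2\varphi_a(y),&0\le y\le1,\\ Z(y),&y\ge1,\end{cases}\\
r_\pm(y)&=\lambda s\,\big(z_\pm(y)\pm\lambda^nH(y)\big).
\end{align*}
Let $K$ be the body bounded by the closure of the union of the spheres
\begin{equation}\label{parallels}
\{x:\ |x'|=r_\pm(y),\ x_n=\pm z_\pm(y)\},\qquad y\ge0.
\end{equation}
For $y\ge1$ these spheres lie on $\partial K_b$. Write $z_\pm=1+\lambda^2(\psi\pm\varphi_a)$ and $q=D\psi$, so that $q=p$ on $(0,1)$. The restrictions of $\psi$ and $q$ to $(0,2)$ are bounded in $\Y$, uniformly for $X\in\mathcal{B}_1$ and $\lambda\le1$. We have
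\begin{equation}\label{Dr}
Dz_\pm=\lambda^2(q\pm w_a),\qquad Dr_\pm=\lambda\big(z_\pm\pm\lambda^ng+\lambda^2s(q\pm w_a)\big).
\end{equation}

\begin{lemma}\label{convex}
There is $\eta\in(0,\varepsilon c/2)$ such that, for all small $\lambda$ and all $X\in\mathcal{B}_\eta$, the body $K$ is strictly convex and has no center of symmetry.
\end{lemma}
\begin{proof}
For small $\lambda$, (\ref{Dr}) shows that $r_\pm$ increases from $0$ to $b$. So $z_\pm$ is a continuous function of $r_\pm$. Consider $N_\pm=\lambda^{-1}dz_\pm/dr_\pm$. For $y>1$ it equals $-s/b^2$. On $(0,1)$, (\ref{Dr}) gives
\[N_\pm=p_0\pm w_0+O(\eta+\lambda^2)\]
in the norm of $\Y$. By (\ref{X0}), (\ref{kappa}) and (\ref{eps}), the function $p_0\pm w_0$ has
\begin{itemize}
\item the value $-\kappa c\pm\varepsilon<0$ at $y=0$;
\item the derivative $\kappa-1<0$ with respect to $s$ on $(0,\beta)$ and on $(\beta,1)$;
\item the jump $-\kappa(1-c)\mp2\varepsilon<0$ at $y=\beta$;
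\item the left limit $-1\mp\varepsilon>-b^{-2}$ at $y=1$.
\end{itemize}
These strict inequalities persist for $N_\pm$ if $\eta$ and $\lambda$ are small. Then $N_\pm$ is negative and strictly decreasing on $(0,\infty)$. Hence $z_\pm$ is a strictly concave and strictly decreasing function of $r_\pm$, and $K$ is strictly convex.

A point reflection preserving $K$ preserves the circumscribed cylinder $|x'|=b$, and therefore the equator along which this cylinder touches $K$. So its center is the origin. This is impossible, because $z_+(0)-z_-(0)=2\lambda^2(a-\varepsilon c)\neq0$.
\end{proof}

Fix this $\eta$. For $k=\lambda\sqrt t\ge0$ consider the hyperplane
\[P_k=\{x:\ x_1=kx_n+h(k)\},\qquad h(k)=\lambda^{n+1}\sqrt t\,H(t).\]
By (\ref{H}), $h\in C^1[0,\infty)$ and $h'(k)=\lambda^ng(t)$. Moreover, $h(0)=0$ and $h(k)=0$ for $k\ge\lambda$.

At the height of the sphere (\ref{parallels}), the equation of $P_k$ reads $x_1=L_\pm$, where
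\[L_\pm=\pm\lambda\sqrt t\,\big(z_\pm(y)\pm\lambda^nH(t)\big),\qquad\partial_kL_\pm=\pm z_\pm(y)+\lambda^ng(t).\]
For constant $z$, the derivative of $t(z\pm\lambda^nH(t))^2$ is $(z\pm\lambda^nH)(z\pm\lambda^ng)$. Consequently,
\begin{equation}\label{E}
r_\pm^2-L_\pm^2=\lambda^2(y-t)E_\pm,\qquad E_\pm=z_\pm^2\pm\lambda^nz_\pm\langle g+H\rangle+\lambda^{2n}\langle gH\rangle,
\end{equation}
where $z_\pm=z_\pm(y)$.

For small $\lambda$ the functions $E_\pm$ are positive. Indeed, $E_\pm=1+O(\lambda^2)$ if $y\le2$, and $E_\pm=Z^2$ if $t,y\ge1$. If $y\ge2$ and $t\le\frac32$, then
\begin{equation}\label{F}
F_\pm:=\frac{E_\pm}{Z^2}=1\mp\frac{2\lambda^ntH(t)}{Z(y)\,(y-t)}-\frac{\lambda^{2n}tH(t)^2}{Z(y)^2\,(y-t)}.
\end{equation}
Both denominators are bounded below by a positive constant, uniformly for $\lambda\le1$, so $F_\pm=1+O(\lambda^n)$.

By (\ref{Dr}), arc length along the meridian satisfies $r_\pm\,d\ell=\frac12\lambda^2\sigma_\pm\,dy$, where
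\begin{equation}\label{sigma}
\sigma_\pm(y)=(z_\pm\pm\lambda^nH)\Big[\big(z_\pm\pm\lambda^ng+\lambda^2s(q\pm w_a)\big)^2+\lambda^2(q\pm w_a)^2\Big]^{1/2}.
\end{equation}
Define
\begin{align*}
\mathcal{S}(t)&=\frac1{2\lambda^2}\sum_\pm\int_t^\infty(y-t)^{\nu-1}E_\pm^{\nu-1}\big(\pm z_\pm+\lambda^ng(t)\big)\,\sigma_\pm\,dy,\\
\mathcal{V}(t)&=\frac1{2\lambda^2}\sum_\pm\int_t^\infty(y-t)^{\nu}E_\pm^{\nu}\big(\pm z_\pm+\lambda^ng(t)\big)\,(-z_\pm')\,dy.
\end{align*}
For fixed $\lambda$ and large $y$, the product $(y-t)E_\pm$ is comparable to a constant, while $\sigma_\pm$ and $z'_\pm$ are $O(y^{-3/2})$. So the integrals converge absolutely, with bounds locally uniform in $t\geq 0$. For $t\ge1$ the two summands cancel, and $\mathcal{S}(t)=\mathcal{V}(t)=0$.

\begin{lemma}\label{halving}
Let $X\in\mathcal{B}_\eta$ and let $\lambda$ be small. If $\mathcal{S}=\mathcal{V}=0$, then $K$ is a Zindler body.
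\end{lemma}
\begin{proof}
Let $|S^{n-3}|$ be the measure of the unit sphere in $\mathbb{R}^{n-2}$, with $|S^0|=2$. For $|L|<r$, the measures of $\{|x'|=r,\ x_1>L\}$ and of $\{|x'|\le r,\ x_1>L\}$ have the $L$-derivatives
\[-|S^{n-3}|\,r\,(r^2-L^2)^{\nu-1}\qquad\text{and}\qquad-\frac{|S^{n-3}|}{n-2}\,(r^2-L^2)^{\nu}.\]
Take $r=r_\pm(y)$ and $L=L_\pm$. By (\ref{E}), both measures are continuous in $k$, of class $C^1$ with integrable derivative while $t<y$, and constant for $t>y$.

Integrate them over the meridian, against $d\ell$ and $|dz_\pm|$ respectively. By Fubini's theorem, the area of $\partial K$ and the volume of $K$ in the half-space $x_1>kx_n+h(k)$ are locally absolutely continuous in $k$. Their derivatives are constant multiples of $\mathcal{S}(t)$ and $\mathcal{V}(t)$. Hence both quantities are independent of $k$.

Since $P_0=\{x_1=0\}$ is a hyperplane of symmetry of $K$, every $P_k$ halves both the volume and the surface area. So does the limiting hyperplane $P_\infty=\{x_n=0\}$. Rotating the $P_k$, $0\le k\le\infty$, about the axis, we obtain such a hyperplane normal to any given direction.
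\end{proof}

\section{The construction of Zindler bodies}
We first determine the limit of the halving equations as $\lambda\to0$.

\begin{lemma}\label{expansion}
For $X\in\mathcal{B}_\eta$ we have, on $(0,\frac32)$,
\begin{align}
\mathcal{S}&=\A\big[(n-1)\varphi_a+(s+p)w_a+e_S\big]+a_Sg,\label{Sexp}\\
\mathcal{V}&=\nu\A\varphi_a+a_Vg+e_V,\label{Vexp}
\end{align}
where $e_S\in\Y_0$ and $e_V\in\G_0$. Moreover, $\|e_S\|_\Y+\|e_V\|_\G\to0$ as $\lambda\to0$, uniformly in $X$.
\end{lemma}
\begin{proof}
Split both integrals at $y=2$.

\emph{The range $y<2$.} Regard
\[s,\ \psi,\ \varphi_a,\ q,\ w_a,\ g(y),\ H(y),\ g(t),\ \langle g+H\rangle,\ \langle gH\rangle\]
as independent bounded variables. They are admissible entries of a kernel, since $gH\in\G_0$ by (\ref{chain}). For small $\lambda$, the quantities $z_\pm$, $\sigma_\pm$ and the powers of $E_\pm$ are smooth functions of these variables and of $\lambda$. As $n\ge3$, Taylor's formula in $\lambda$ applied to (\ref{E}) and (\ref{sigma}) gives
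\begin{multline*}
E_\pm^{\nu-1}\big(z_\pm\pm\lambda^ng(t)\big)\sigma_\pm\\
=1+\lambda^2\Big[(n-1)(\psi\pm\varphi_a)+s(q\pm w_a)+\tfrac12(q\pm w_a)^2\Big]+O(\lambda^3).
\end{multline*}
Here we used $2(\nu-1)+3=n-1$, and the error is a kernel of size $O(\lambda^3)$. Subtracting the two signs, we find that this range contributes to $\mathcal{S}$
\[\A\big[(n-1)\varphi_a+(s+p)w_a\big](t)+\int_t^2(y-t)^{\nu-1}G(t,y)\,dy,\]
where $G$ is a kernel of size $O(\lambda)$ that vanishes for $t>1$. By Lemmas \ref{kernel} and \ref{abel}, the last integral equals $\A f$ with $f\in\Y_0$ and $\|f\|_\Y\lesssim\lambda$.

Since $z_\pm'=\lambda^2(q\pm w_a)/(2\sqrt y)$, the contribution to $\mathcal{V}$ is
\[-\int_t^2(y-t)^\nu\,\frac{w_a(y)+\widetilde G(t,y)}{2\sqrt y}\,dy,\]
where $\widetilde G$ is a kernel of size $O(\lambda^2)$ that vanishes for $t>1$. By (\ref{parts}) and Lemma \ref{kernel}, this is $\nu\A\varphi_a+O(\lambda^2)$ in $\G_0$.

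\emph{The range $y>2$.} Here the point $(r,z)=(\lambda\sqrt y\,Z,Z)$ runs through a part of the arc $C$, and $y=r^2/(\lambda z)^2$. For $\mathcal{S}$ put $\alpha=\nu-1$ and $d\mu=2r^{n-3}d\ell$. For $\mathcal{V}$ put $\alpha=\nu$ and $d\mu=r^{n-2}|dz|$. The measure $\mu$ on $C$ does not depend on $\lambda$, and its total mass is $a_S$ or $a_V$, respectively. In the notation (\ref{F}), the contribution is in both cases
\[\int_{C\cap\{y>2\}}\Big(1-\frac ty\Big)^\alpha\Big[\frac{Z}{2\lambda^n}\big(F_+^\alpha-F_-^\alpha\big)+\frac{g(t)}2\big(F_+^\alpha+F_-^\alpha\big)\Big]d\mu.\]
Consider the integrand as a function of the three bounded variables $t$, $H(t)$, $g(t)$. We have
\[F_\pm=1+O(\lambda^n),\qquad\frac Z{2\lambda^n}(F_+-F_-)=-\frac{2tH(t)}{y-t}=O(1/y),\]
together with all derivatives of order at most $m$. Also $(F_+^\alpha-F_-^\alpha)/(F_+-F_-)$ is a smooth function of $(F_+,F_-)$ near $(1,1)$. By (\ref{chain}), the integrand is therefore $g+O(1/y+\lambda^n)$ in $\G_0$. So the contribution differs from $\mu(C)g$ by an element of $\G_0$ of norm
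\[\lesssim\lambda^n+\int_C\min\Big\{1,\frac{\lambda^2z^2}{r^2}\Big\}\,d\mu.\]
This tends to zero by dominated convergence. In the case of $\mathcal{S}$, Lemma \ref{abel} writes this error as $\A f$ with $\|f\|_\Y\to0$.
\end{proof}

\begin{lemma}\label{solve}
For every small $\lambda$ there is $X\in\mathcal{B}_\eta$ with $\mathcal{S}=\mathcal{V}=0$.
\end{lemma}
\begin{proof}
Given $X\in\mathcal{B}_\eta$, put
\[e=\frac{a_S}{a_V}\A^{-1}e_V-e_S\in\Y_0.\]
By (\ref{Sexp}), (\ref{Vexp}) and the definition of $\kappa$,
\begin{equation}\label{comb}
\mathcal{S}-\frac{a_S}{a_V}\mathcal{V}=\A\big[(s+p)w_a-\kappa\varphi_a-e\big].
\end{equation}
Define $\mathcal{T}(X)=(\tilde p,\tilde a,\tilde g)$ by
\[\tilde a=-\frac{n(n-1)}{\nu B(\frac12,\nu)}\Lambda(e_V),\qquad\tilde g=-\frac{\nu\A\varphi_{\tilde a}+e_V}{a_V},\qquad\tilde p=-s+\frac{\kappa\varphi_{\tilde a}+e}{w_{\tilde a}}\ \text{ on }(0,1).\]
By (\ref{moment}), $\Lambda(\tilde g)=0$, so $\tilde g\in\G_*$.

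By Lemmas \ref{expansion} and \ref{abel}, the numbers $\|e\|_\Y$, $\|e_V\|_\G$ and $\tilde a$ tend to zero with $\lambda$, uniformly in $X$. In particular, $w_{\tilde a}$ has absolute value at least $\varepsilon/2$ on $(0,1)$, and it is constant on $(0,\beta)$ and on $(\beta,1)$. Comparing with (\ref{X0}), we see that $\mathcal{T}(X)\to X_0$ uniformly. Thus $\mathcal{T}$ maps $\mathcal{B}_\eta$ into itself for small $\lambda$.

Fix such a $\lambda$, and give $\mathcal{B}_\eta$ the topology of uniform convergence of $p$, $a$ and $g$. It is then a compact convex subset of $L^\infty(0,1)\times\mathbb{R}\times L^\infty(0,1)$. We claim that $\mathcal{T}$ is continuous.

Let $X_j\to X$. By (\ref{Dr}), (\ref{E}) and (\ref{sigma}), the integrands of $\mathcal{S}$ and $\mathcal{V}$ involve no derivatives of $p$, $g$ or $H$. So $\mathcal{S}$ and $\mathcal{V}$ converge pointwise, by dominated convergence. By (\ref{Vexp}) and (\ref{comb}),
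\[e_V(X_j)\to e_V(X),\qquad\A e(X_j)\to\A e(X)\]
pointwise. The sequences $e_V(X_j)$ and $e(X_j)$ lie in closed balls of $\G_0$ and $\Y_0$, which are compact in the uniform norm. Since $\A$ is injective, they converge uniformly to $e_V(X)$ and $e(X)$. This proves the claim.

By Schauder's fixed point theorem, $\mathcal{T}$ has a fixed point $X\in\mathcal{B}_\eta$. For this $X$, (\ref{Vexp}) gives $\mathcal{V}=0$, and then (\ref{comb}) gives $\mathcal{S}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\lambda$ small, and let $K$ be the body built from the triple $X$ of Lemma \ref{solve}. By Lemma \ref{convex}, $K$ is strictly convex and has no center of symmetry. By Lemma \ref{halving}, it is a Zindler body. Its boundary differs from $\partial K_b$ only along the spheres (\ref{parallels}) with $y<1$. On these spheres $|x'|\le\lambda$ and $|x_n|=1+O(\lambda^2)$. So (3) holds once $\lambda$ is small compared with $\delta$.
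\end{proof}

\begin{remark}\label{rem}
The edges of $K$ are forced by the limiting problem. By (\ref{comb}) and (\ref{moment}), that problem is
\[(s+p)D\varphi=\kappa\varphi,\qquad\varphi(1)=0,\qquad\int_0^1s^{n-2}\varphi(s^2)\,ds=0.\]
A non-zero solution $\varphi$ changes sign, so it has a non-zero extremum in $(0,1)$. Since $\kappa\ne0$, it cannot be of class $C^1$ there. Smooth asymmetric Zindler bodies in dimensions $n\ge3$, if they exist, require a different construction.
\end{remark}

\end{document}
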